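\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\boldsymbol{1}}

\begin{document}
\title{Uncoordinated Learning of Stable Matchings in Hierarchical Markets: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a matching market in which every proposer runs the exponential weight (EXP) algorithm on his own noisy rewards. Etesami and Srikant showed that if the market is hierarchical, the expected number of rounds in which the proposals miss the stable matching is polylogarithmic in the horizon $T$. We give a short proof of their bound that uses one drift inequality, Markov's inequality, and an induction of a few lines. The proof removes the $\log\log T$ factors from the bound, and it gives $O(\log^2T)$ regret with parameters that do not depend on $T$. With the original parameters, the bound holds once $\log T\ge 1/(2c)$, where $c$ is the gap parameter of the market. A two-player example shows that a threshold of this order is necessary. Below the threshold, the same bound holds after one parameter is increased.
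\end{abstract}

\section{Introduction}

Stable matchings \cite{gale} are easy to compute when all preferences are known. The problem is harder when the proposers, called men, must discover their preferences from the noisy rewards of accepted proposals and cannot communicate. A rejection then carries little information, since it may be caused by a competitor who is still experimenting.

Etesami and Srikant \cite{ES} showed that in hierarchical markets the men can ignore this difficulty and simply run independent copies of an exponential weight algorithm. Their regret theorem \cite[Theorem 3]{ES} concerns a market with $n$ men, $n$ women, and gap parameter $c$. It states that with stepsize $1/\sqrt t$ and exploration rate $M\log t/t$, where $M=\frac{4n}{c}\log T$, the regret is
\begin{equation}\label{eq:target}
\tilde O\Big(\frac{n^3}{c^{n+2}}\log T+\frac{n^2}{c}\log^3T\Big),
\end{equation}
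where $\tilde O$ suppresses powers of $\log\log T$. In this paper we give a short, self-contained proof of that theorem.

\subsection{Related Work}

Bandit learning in matching markets was formulated in \cite{liu}, and decentralized algorithms for structured markets appear in \cite{sankararaman,basu,maheshwari}. The algorithm of \cite{ES} is a variant of EXP3 \cite{exp3}. The only analysis of \eqref{eq:target} known to us is the one in \cite{ES}. It first uses Freedman's inequality \cite{freedman} to construct an event on which all score differences stay close to their conditional means at all times. On that event, it propagates explicit bounds on every coordinate of every mixed strategy down the hierarchy. This requires two recursively defined sequences, and separate estimates of the accumulated payoffs for women above and below a man's partner.

Several ingredients of our proof come from earlier work. From \cite{ES} we keep the plan of showing, in the order of the hierarchy, that each man's partner gains a linear lead in score. Induction along iterated dominance is standard for such dynamics \cite{mertikopoulos}, and Wu, Xu, and Yao \cite{wu} showed that it can take exponentially many rounds. Bounding the expectation of a random time after which the agents settle, in order of rank, is an idea used in \cite{sankararaman} for a phased UCB algorithm. Our exponential moment computation is the usual one behind the inequalities of Bernstein and Freedman. Exploration proportional to the inverse squared gap appears in \cite{auer} and, for exponential weights, in \cite{seldin}. The example in the appendix uses the change-of-measure method of \cite{lai,garivier}.

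\subsection{Contributions and Organization}

Our contributions are as follows.
\begin{itemize}
\item[(i)] We reduce the influence of the market on a man to one number per round: the probability that someone above him in the hierarchy misses his own partner. No further information about the other men's strategies enters the proof. We also replace the global high-probability event by the last round at which a single one-sided inequality fails. The result is an explicit regret bound for every $M\ge 2n/c^2$ (Theorem \ref{thm:main}).
\item[(ii)] We deduce \eqref{eq:target}, with an absolute constant and no $\log\log T$ factors, for the parameters of \cite{ES} and all $T\ge e^{1/(2c)}$. For shorter horizons, the same bound holds with $M=2n/c^2$ (Theorem \ref{thm:ES}).
\item[(iii)] No threshold on $T$ is stated in \cite{ES}. We show that their theorem must be read as a statement about large $T$: with $M=\frac{4n}{c}\log T$, the bound \eqref{eq:target} can fail when $\log T$ is a small constant multiple of $1/c$ (Proposition \ref{prop:lower}). Hence the range in (ii) is best possible up to the constant in the exponent.
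\end{itemize}

Section \ref{sec:formulation} describes the model. Section \ref{sec:regret} contains the algorithm and the entire proof of the regret bound, and Section \ref{sec:conclusion} concludes. The example for (iii), which the proof does not use, is in the appendix.

\section{Problem Formulation}\label{sec:formulation}

Both the men and the women are labeled by $[n]=\{1,\ldots,n\}$. Each woman $w$ has a strict order $>_w$ on the men. Each pair $(k,w)$ of a man and a woman has a reward distribution $\mathcal D_{kw}$ on $[0,1]$, with mean $\mu_{kw}>0$, which the men do not know. We assume that $\Delta:=\min_{k,\,w\ne w'}|\mu_{kw}-\mu_{kw'}|$ is positive.

In round $t=1,2,\ldots$, man $k$ proposes to a woman $\alpha_k^t$, and every woman accepts her best proposer. The reward $r_k^t$ of man $k$ is a fresh sample from $\mathcal D_{k\alpha_k^t}$ if he is accepted, and is $0$ otherwise. He observes nothing about the other men.

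\begin{assumption}[Hierarchical market]\label{ass}
Whenever $j>k$, man $k$ prefers woman $k$ to woman $j$, and woman $k$ prefers man $k$ to man $j$. That is, $\mu_{kk}>\mu_{kj}$ and $k>_k j$.
\end{assumption}

Assumption \ref{ass} is in force throughout. It makes $\{(k,k):k\in[n]\}$ a stable matching. As in \cite{ES}, the gap parameter is
\[
c=\tfrac18\min\{\Delta,\mu_{11},\ldots,\mu_{nn}\}\le\tfrac18 .
\]

\begin{definition}
The regret $R(T)$ is the expected number of rounds $t\le T$ in which $\alpha_k^t\ne k$ for some $k$.
\end{definition}

All logarithms are natural, and the constants in $O(\cdot)$ are absolute.

\section{Logarithmic Regret for Hierarchical Markets}\label{sec:regret}

\subsection{The Algorithm and Preliminaries}

Algorithm \ref{alg} is the EXP algorithm of \cite{ES}. The expression $M\log t/t$ exceeds $1$ in early rounds, so we truncate it to obtain a probability.

\begin{algorithm}[h]
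\caption{EXP for man $k$, with parameter $M\ge3$}\label{alg}
Start with scores $\hat L^0_{kw}=0$ for all $w$. In each round $t=1,2,\ldots$:
\begin{itemize}
\item Set $\gamma^t=\min\{1,M\log t/t\}$ and
\[
X^t_{kw}=\frac{\exp(\hat L^{t-1}_{kw}/\sqrt t)}{\sum_{w'}\exp(\hat L^{t-1}_{kw'}/\sqrt t)},\qquad
\hat X^t_{kw}=(1-\gamma^t)X^t_{kw}+\frac{\gamma^t}{n}.
\]
\item Draw $\alpha_k^t$ from $\hat X_k^t$, independently of the other men, and receive $r_k^t$.
\item Set $\hat v^t_{kw}=r_k^t\,\1_{\{\alpha_k^t=w\}}/\hat X^t_{kw}$ and $\hat L^t_{kw}=\hat L^{t-1}_{kw}+\hat v^t_{kw}$ for all $w$.
\end{itemize}
\end{algorithm}

The first proposals are uniform, $\gamma^2=1$, and $\log t/t$ decreases for $t\ge3$. Therefore
\begin{equation}\label{eq:floor}
\hat X^s_{kw}\ge\gamma^t/n\qquad\text{for all }s\le t .
\end{equation}
Let $\E_s$ and $\mathbb P_s$ denote expectation and probability given the rounds before $s$, and define
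\[
q_k^s=\mathbb P_s\{\alpha_j^s\ne j\text{ for some }j\le k\},\qquad q_0^s=0 .
\]
Then $R(T)=\E\sum_{t\le T}q_n^t$. The following lemma is the only place where the market structure is used.

\begin{lemma}\label{lem:drift}
For $w\ne k$, the difference $Y^s=\hat v^s_{kw}-\hat v^s_{kk}$ satisfies
\[
\E_s[Y^s]\le 2q^s_{k-1}-8c,\qquad \E_s[(Y^s)^2]\le \frac1{\hat X^s_{kw}}+\frac1{\hat X^s_{kk}} .
\]
\end{lemma}

\begin{proof}
For any woman $u$, let $v_u=\mu_{ku}\1_{\{\alpha_j^s\ne u\ \forall j>_uk\}}$. Given the past, the proposals are independent, so $\E_s[\hat v^s_{ku}]=\E_s[v_u]$.

Suppose that every man $j<k$ proposes to woman $j$. Then woman $k$ has no proposer whom she prefers to man $k$, so $v_k=\mu_{kk}$. A woman $w<k$ has such a proposer, so $v_w=0$. For a woman $w>k$, we have $v_w\le\mu_{kk}-\Delta$. Thus $v_w-v_k\le-8c$ on this event. On its complement, which has conditional probability $q^s_{k-1}$, we have $v_w-v_k\le1\le2-8c$. This proves the first inequality. The second holds because $\hat v^s_{kw}\hat v^s_{kk}=0$ and rewards lie in $[0,1]$.
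\end{proof}

\subsection{Performance of Algorithm \ref{alg}}

The argument has two steps.
\begin{itemize}
\item Lemma \ref{lem:lead} shows that a man's partner gains a linear lead in score, less a penalty for the mistakes of the men above him.
\item Once those men have settled, he can absorb the penalty by waiting $1/c$ times as long. Repeating this down the hierarchy gives Theorem \ref{thm:main}.
\end{itemize}

Fix $M\ge2n/c^2$, and put
\[
A=\frac{nM}{c},\qquad t_0=4A\log A,\qquad \epsilon(t)=\frac{nM(1+\log t)}{t}.
\]
Since $A\ge2^{10}n^2$, we have $4e\log A\le A$, and so $1+\log t_0\le2\log A$. The function $\epsilon$ decreases on $[1,\infty)$, so
\begin{equation}\label{eq:t0}
\epsilon(t)\le c/2\qquad\text{for all }t\ge t_0 .
\end{equation}

\begin{lemma}\label{lem:lead}
For each round $t\ge t_0$ and each pair $w\ne k$, with probability at least $1-2t^{-4}$,
\begin{equation}\label{eq:lead}
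\hat L^{t-1}_{kk}-\hat L^{t-1}_{kw}\ \ge\ 4ct-2\sum_{s<t}q^s_{k-1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:t0}, $\gamma^t=M\log t/t$. Let $p=\gamma^t/n$ and $\lambda=cp$. For $s<t$, inequality \eqref{eq:floor} gives $\lambda Y^s\le c\le1$. Since $e^x\le1+x+x^2$ for $x\le1$, Lemma \ref{lem:drift} yields
\[
\E_s\big[e^{\lambda Y^s}\big]\le1+\lambda(2q^s_{k-1}-8c)+2\lambda^2/p\le e^{2\lambda q^s_{k-1}-6c\lambda}.
\]
As $q^s_{k-1}$ is determined by the rounds before $s$, iterating this shows that $Z=\sum_{s<t}(Y^s-2q^s_{k-1})$ satisfies $\E[e^{\lambda Z}]\le e^{-6c\lambda(t-1)}$. Now \eqref{eq:lead} fails exactly when $Z>-4ct$. By Markov's inequality, this has probability at most
\[
e^{6c\lambda}e^{-2c\lambda t}\le 2t^{-2c^2M/n}\le2t^{-4}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
If all men follow Algorithm \ref{alg} with $M\ge2n/c^2$, then for every $T\ge1$,
\begin{equation}\label{eq:main}
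R(T)\le\frac{5nM}{c^n}\log\frac{nM}{c}+nM(1+\log T)^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $\sigma$ be the last round in $[t_0,T]$ at which \eqref{eq:lead} fails for some pair $w\ne k$, and let $\sigma=t_0$ if there is no such round. By Lemma \ref{lem:lead},
\[
\E[\sigma]\le t_0+\sum_{t\ge1}t\cdot2n^2t^{-4}\le t_0+3n^2\le5A\log A .
\]

Say that man $k$ is \emph{settled} in round $t$ if $\hat L^{t-1}_{kk}-\hat L^{t-1}_{kw}\ge ct$ for all $w\ne k$. In that case $X^t_{kw}\le e^{-c\sqrt t}\le2/(c^2t)\le M/(nt)$ for all $w\ne k$, so he misses woman $k$ with probability at most $\gamma^t+M/t\le\epsilon(t)/n$. Hence
\begin{equation}\label{eq:settled}
q_k^t\le\epsilon(t)\qquad\text{whenever men }1,\ldots,k\text{ are settled in round }t .
\end{equation}

We show by induction on $k$ that \emph{man $k$ is settled in every round $t$ with $\sigma/c^{k-1}<t\le T$.} Inequality \eqref{eq:lead} holds at such a $t$, so it suffices to show that $\sum_{s<t}q^s_{k-1}\le\frac32ct$. For $k=1$ the sum is zero. For $k\ge2$, the rounds $s\le ct$ contribute at most $ct$. Every remaining round has $s>\sigma/c^{k-2}\ge t_0$. Men $1,\ldots,k-1$ are settled there by induction, so $q^s_{k-1}\le c/2$ by \eqref{eq:settled} and \eqref{eq:t0}. These rounds contribute at most $ct/2$, which completes the induction.

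Thus all men are settled in all rounds $t\le T$ after $\sigma/c^{n-1}$, and \eqref{eq:settled} gives
\[
R(T)=\E\sum_{t\le T}q_n^t\le\frac{\E[\sigma]}{c^{n-1}}+\sum_{t\le T}\epsilon(t)\le\frac{5A\log A}{c^{n-1}}+nM(1+\log T)^2.\qedhere
\]
\end{proof}

The regret theorem of \cite{ES} follows by substituting the value of $M$.

\begin{theorem}\label{thm:ES}
Let $T\ge e^{1/(2c)}$. If all men follow Algorithm \ref{alg} with $M=\frac{4n}{c}\log T$, then
\[
R(T)=O\Big(\frac{n^3}{c^{n+2}}\log T+\frac{n^2}{c}\log^3T\Big).
\]
For $2\le T<e^{1/(2c)}$, the same bound holds with $M=2n/c^2$.
\end{theorem}

\begin{proof}
Write $\ell=\log T$. In the first case $M\ge2n/c^2$, so \eqref{eq:main} applies. Its second term is $O(n^2\ell^3/c)$. Using $\log x\le x$, its first term is
\[
\frac{20n^2\ell}{c^{n+1}}\Big(\log\frac{4n^2}{c^{n+2}}+\log(c^n\ell)\Big)
\le\frac{20n^2\ell}{c^{n+1}}\big(O(n/c)+c^n\ell\big)
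=O\Big(\frac{n^3\ell}{c^{n+2}}+\frac{n^2\ell^2}{c}\Big).
\]
In the second case we may assume $T>1/c$, because $R(T)\le T$. Then $\log(nM/c)=O(n\ell)$ and $\ell<1/c$, so both terms of \eqref{eq:main} are $O(n^3\ell/c^{n+2})$.
\end{proof}

\begin{remark}
The choice $M=2n/c^2$ does not depend on the horizon. By Theorem \ref{thm:main}, it gives
\[
R(T)=O\Big(\frac{n^2}{c^{n+2}}\log\frac nc+\frac{n^2}{c^2}\log^2T\Big)
\]
for all $T$ at once. Both theorems also remain valid when $c$ is replaced throughout by any positive lower bound for it.
\end{remark}

\begin{remark}
The need for a large horizon can be seen in the proof of \cite[Lemma 2]{ES}. There the failure probability at time $t$ is bounded by $2\exp\big(-\frac{Mc^2\log t}{2n(1+c)}\big)$, and this is required to be at most $2\delta/(n\pi t)^2$. For the suggested value $M=\frac{4n}{c}\log\frac1\delta$, the former quantity exceeds $2\delta$ whenever $t<e^{1/(2c)}$. The appendix shows that no other argument can remove the restriction on $T$.
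\end{remark}

\section{Conclusions}\label{sec:conclusion}

The regret bound for EXP in hierarchical markets follows from one inequality, which charges each man for the mistakes of the men above him. Each level of the hierarchy delays settling by a factor of at most $1/c$, and afterwards the regret is of the order of the exploration rate. Two questions raised in \cite{ES} are not addressed here.
\begin{itemize}
\item Can an uncoordinated algorithm of this kind avoid the exponential dependence on $n$?
\item Does EXP converge globally without Assumption \ref{ass}? Our induction needs a first man whose best choice does not depend on the others.
\end{itemize}

\appendices
\section{The Threshold on the Horizon Is Necessary}

\begin{proposition}\label{prop:lower}
For every sufficiently large multiple $T$ of $8$, there is a hierarchical market with $n=2$ and $c=2^{-21}/\log T$ in which Algorithm \ref{alg} with $M=\frac{4n}{c}\log T$ has $R(T)\ge T^{1/3}$.
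\end{proposition}

For these markets, \eqref{eq:target} is $\tilde O(\log^5T)$. So that bound cannot hold uniformly in $c$ and $T$ for this value of $M$.

\begin{proof}
Let both women prefer man 1. His reward is the constant $\frac12+8c$ from woman 1, and is Bernoulli with mean $\frac12$ from woman 2. Let $\mu_{21}=\frac12$ and $\mu_{22}=1$. This market is hierarchical with gap parameter $c$, and man 1 is never rejected. Let $P$ be the law of his proposals and rewards up to round $T$.

Put $\ell=\log T$, $H=\ell\sqrt T$, and $D^t=\hat L^{t-1}_{11}-\hat L^{t-1}_{12}$. Call a round $t\le T$ \emph{close} if $D^t\le H$, and let $N$ be the number of close rounds. We bound $\E_P[N]$ from both sides.

\emph{Step 1: Close rounds cause regret.} Let $K$ count the proposals of man 1 to woman 2, so that $\E_P[K]\le R(T)$. If $D^t\le0$, he makes such a proposal with probability at least $\frac12$. Hence the expected number of rounds with $D^t\le0$ is at most $2R(T)$.

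Next, cut the time axis after each proposal to woman 2. This gives at most $K+1$ blocks. Within a block, $D^t$ increases by at least $\frac12$ per round, so at most $2H+1$ of its rounds have $0<D^t\le H$. Therefore
\begin{equation}\label{eq:Nupper}
\E_P[N]\le(2H+3)(R(T)+1).
\end{equation}

\emph{Step 2: A tilted law has many close rounds.} Call a round \emph{tilted} if it comes after $T/2$ and is not close. Let $Q$ be the law obtained by raising the mean of his Bernoulli reward from woman 2 by $64c$ in tilted rounds. If $U^t$ is the number of tilted rounds before $t$, then
\[
D^t=8c(t-1)-64c\,U^t+S^t,
\]
where $S^t$ is a $Q$-martingale with $S^1=0$. For large $T$, \eqref{eq:floor} shows that all proposal probabilities are at least $4\ell^2/(cT)$. The second-moment bound in Lemma \ref{lem:drift} uses only that rewards lie in $[0,1]$, so $\E_Q[(S^T)^2]\le cT^2/(2\ell^2)$. By Doob's maximal inequality, for large $T$,
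\[
Q\Big\{\max_{t\le T}|S^t|\ge8cT\Big\}\le\frac{\E_Q[(S^T)^2]}{(8cT)^2}\le\frac{1}{128c\ell^2}\le\frac12 .
\]
Suppose that $\max_{t\le T}|S^t|<8cT$ and $N<T/8$. Then every $t>7T/8$ has $U^t>T/4$, and so $D^t<8cT-16cT+8cT=0$. The last $T/8$ rounds are then all close, a contradiction. Hence the event $E=\{N\ge T/8\}$ has $Q(E)\ge\frac12$.

\emph{Step 3: The two laws are hard to distinguish.} In a tilted round $X^t_{12}\le e^{-H/\sqrt t}\le1/T$, so man 1 proposes to woman 2 with probability at most $\gamma^t/2+1/T\le2M\ell/T$. The expected number of such proposals in tilted rounds is thus at most $M\ell=8\ell^2/c$. The relative entropy of a Bernoulli law with mean $\frac12+x$ with respect to one with mean $\frac12$ is at most $4x^2$. The chain rule for relative entropy therefore gives
\[
\mathrm{KL}(Q\|P)\le4(64c)^2\cdot8\ell^2/c=2^{17}c\ell^2=\ell/16 .
\]
By the data-processing inequality, $Q(E)\log\frac1{P(E)}\le\mathrm{KL}(Q\|P)+\log2$. It follows that $P(E)\ge\frac14T^{-1/8}$, and so $\E_P[N]\ge T^{7/8}/32$. Combining this with \eqref{eq:Nupper},
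\[
R(T)+1\ge\frac{T^{7/8}}{32(2\ell\sqrt T+3)},
\]
which exceeds $T^{1/3}+1$ for large $T$.
\end{proof}

\end{document}
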